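\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{Div}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\FS}{{\rm FS}}
\newcommand{\db}{\overline\partial}
\newcommand{\imat}{\sqrt{-1}}

\title[A short proof of equidistribution of random zeros]{A short proof of the equidistribution of random zeros on complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a positive line bundle over a complete Hermitian manifold. Dinh, Marinescu and Schmidt proved, under assumptions on curvature, torsion and dimension growth, that the zeros of random $L^2$ holomorphic sections of $L^N$ equidistribute as $N\to\infty$, and they estimated the speed. We derive both results from the standard $L^2$ estimate for $\db$, the Poincar\'e--Lelong formula and Jensen's inequality. The proof uses neither the expansion of the Bergman kernel nor pluripotential theory. It makes the assumptions on torsion and dimension growth unnecessary, and it removes a factor $N^{2n}$ from the bound on the exceptional sets.
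\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and earlier results}

The subject of this note is the limiting behaviour of the zero divisor of a random holomorphic section of $L^N$, where $L$ is a positive line bundle over a possibly non-compact complex manifold.

On a compact manifold, Shiffman and Zelditch \cite{SZ99} showed that these divisors, divided by $N$, tend almost surely to the Chern form of $L$. Dinh and Sibony \cite{DS06} obtained exponential estimates for the speed by means of meromorphic transforms. Dinh, Marinescu and Schmidt \cite{DMS} carried both results over to complete manifolds. Our purpose is to give a short proof of their theorem.

Let $(X,\Theta)$ be a connected Hermitian manifold of dimension $n$, with volume form $dv_X=\Theta^n/n!$. The canonical bundle $K_X$ carries the metric induced by $\Theta$, with curvature $R^{K_X}$. Let $(L,h^L)$ be a holomorphic line bundle with a smooth Hermitian metric of curvature $R^L$, and put
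\[
\omega:=\frac{\imat}{2\pi}R^L .
\]
For a section $s$ of $L^N$ we write $|s|$ for the pointwise norm and $\|s\|^2=\int_X|s|^2dv_X$. The holomorphic sections with $\|s\|<\infty$ form the space $H^0_{(2)}(X,L^N)$. The current of integration on the zero divisor of $s\neq0$ is denoted by $[\Div(s)]$. It acts on the space $\Omega_0^{n-1,n-1}(X)$ of smooth $(n-1,n-1)$-forms with compact support.

If $V\neq0$ is a finite dimensional Hermitian vector space, the normalized Fubini--Study volume $\sigma_\FS$ is the only unitarily invariant probability measure on $\Proj V$. When the spaces $H^0_{(2)}(X,L^N)$ are finite dimensional, we let $\mu$ be the product of these measures on $\prod_N\Proj H^0_{(2)}(X,L^N)$. Indices with $H^0_{(2)}(X,L^N)=0$ are left out; under our hypotheses there are only finitely many.

\begin{definition}
The random zeros of the powers of $L$ are \emph{equidistributed} if $\mu$-almost every sequence $(s_N)$ satisfies
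\[
\lim_{N\to\infty}\Big(\frac1N[\Div(s_N)],\varphi\Big)=\int_X\omega\wedge\varphi
\qquad\text{for all }\varphi\in\Omega_0^{n-1,n-1}(X).
\]
\end{definition}

\begin{theorem}\label{main}
Suppose that $(X,\Theta)$ is complete, that
\begin{equation}\label{hyp}
\imat R^L>\varepsilon\Theta,\qquad \imat R^{K_X}<C\Theta
\end{equation}
for some constants $\varepsilon,C>0$, and that each $H^0_{(2)}(X,L^N)$ is finite dimensional. Then the random zeros of the powers of $L$ are equidistributed.
\end{theorem}

We deduce this from a quantitative statement.

\begin{theorem}\label{speed}
Under the same hypotheses, let $U\Subset X$ be open. There are $c=c(U)\geqslant1$ and an integer $N(U)$ such that, for all $N\geqslant N(U)$ and $\lambda\in\R$, some Borel set $E_N(\lambda)\subset\Proj H^0_{(2)}(X,L^N)$ has the following properties:
\begin{enumerate}
\item[(a)] $\sigma_\FS(E_N(\lambda))\leqslant c\,e^{-\lambda/c}$;
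\item[(b)] every $s\in\Proj H^0_{(2)}(X,L^N)$ outside $E_N(\lambda)$ satisfies
\begin{equation}\label{est}
\Big|\Big(\frac1N[\Div(s)]-\omega,\varphi\Big)\Big|\leqslant\frac{\lambda}{N}\,\|\varphi\|_{\cC^2}
\qquad\text{for all }\varphi\in\Omega_0^{n-1,n-1}(U).
\end{equation}
\end{enumerate}
Moreover, if $\liminf_{N\to\infty}\lambda_N/\log N>c$, then for $\mu$-almost every $(s_N)$ the inequality \eqref{est} holds with $s=s_N$ and $\lambda=\lambda_N$ for all large $N$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.2 and 1.5 of \cite{DMS} (we use the numbering of the arXiv version). That paper assumes in addition that $|\partial\Theta|$ is bounded and that $\dim H^0_{(2)}(X,L^N)={\rm O}(N^n)$. It treats sequences with $\lambda_N/\log N\to\infty$, and its bound in (a) is $c\,N^{2n}e^{-\lambda_N/c}$.
\end{remark}

The proof in \cite{DMS} has two substantial inputs. The first is the asymptotic expansion of the Bergman kernel on complete manifolds \cite[Th.\,6.1.1]{MM07}, which is used to control the Kodaira maps and the induced Fubini--Study forms. The second is the exponential integrability of quasi-plurisubharmonic functions on $\Proj^d$, with explicit dependence on $d$ \cite{DS06}. Later speed estimates, such as those of \cite{DMM16,BCLM26}, also go through the method of \cite{DS06}.

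We need neither input. The Poincar\'e--Lelong formula and Jensen's inequality bound an exponential of the error, for all test forms at once, by the mean of $|s|/t+t/|s|$ over $U$, where $t>0$ is arbitrary. This mean has finite expectation because $1/|\xi|$ is locally integrable on $\C$. The only geometric information then required is the order of magnitude of the Bergman kernel on the diagonal, and one solution of the $\db$-equation provides it.

Both steps have close precedents. The use of the Poincar\'e--Lelong formula together with the law of $s(x)$ at a single point goes back at least to \cite{SZ99}. The shortest argument of this kind that we know is due to Bayraktar, Coman and Marinescu \cite[\S4.1]{BCM20}. On compact spaces, they deduce almost sure convergence from a fixed moment of $\log|s(x)|$ and from Bergman kernel asymptotics. An exponential bound independent of the dimension, for one fixed test function, is Offord's estimate in the form given by Sodin \cite[Th.\,3]{So00}, who notes that it extends to several variables and to line bundles. Theorem \ref{moment} below is a variant of that estimate. By applying Jensen's inequality on $U$ before taking expectations, we obtain uniformity in the test form and the exponential tail in a single step.

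Proposition \ref{bergman} is a reduced form of the peak section method of Tian \cite{Ti90}, as simplified by Berndtsson \cite{Be03}; see also \cite[Th.\,1.3]{CMM17}. Since the leading coefficient is irrelevant for us, we can work with one chart in which the weight is convex, and with one cut-off function which depends neither on $N$ nor on the point. Finally, the growth assumption was already removed for Gaussian sections by Drewitz, Liu and Marinescu \cite{DLM25}, who keep the torsion bound and use the Bergman kernel expansion. For a fixed test form and $\lambda$ proportional to $N$, their bound $e^{-c'N^{n+1}}$ is stronger than (a).

Section \ref{sec:bergman} contains the bounds for the Bergman kernel. Section \ref{sec:speed} contains the probabilistic estimate and the proofs of Theorems \ref{main} and \ref{speed}.

\section{Bounds for the Bergman kernel}\label{sec:bergman}

Throughout this section $(X,\Theta)$ is complete and \eqref{hyp} holds. We use the $L^2$ estimate of H\"ormander and Andreotti--Vesentini in its basic form, for smooth metrics.

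\begin{theorem}[{\cite[Th.\,4.1]{De82}}]\label{L2}
Let $(X,\omega)$ be a complete K\"ahler manifold of dimension $n$, and let $F$ be a Hermitian holomorphic line bundle with $\imat R^F\geqslant\omega$. For every square integrable $F$-valued $(n,1)$-form $g$ with $\db g=0$, there is an $F$-valued $(n,0)$-form $u$ such that
\[
\db u=g,\qquad \int_X|u|_\omega^2\,\omega^n\leqslant\int_X|g|_\omega^2\,\omega^n .
\]
\end{theorem}

We apply it to the Chern form $\omega$ rather than to $\Theta$. This is why the torsion of $\Theta$ plays no role.

\begin{corollary}\label{approx}
Let $N\geqslant1+C/\varepsilon$. For every smooth section $f$ of $L^N$ with compact support there is $s\in H^0_{(2)}(X,L^N)$ with
\[
\|f-s\|^2\leqslant\int_X|\db f|^2_\omega\,dv_X .
\]
\end{corollary}

\begin{proof}
The form $\omega$ is closed and $2\pi\omega>\varepsilon\Theta$, so $\omega$ is a complete K\"ahler metric. Give $F=L^N\otimes K_X^*$ the metric induced by $h^L$ and $\Theta$. By \eqref{hyp},
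\[
\imat R^F=N\imat R^L-\imat R^{K_X}\geqslant(N-C/\varepsilon)\imat R^L\geqslant\omega .
\]
A section $u$ of $L^N=K_X\otimes F$ is an $F$-valued $(n,0)$-form. For such a form the density $|u|^2_\alpha\,\alpha^n/n!$ does not depend on the Hermitian form $\alpha$ on $X$, the metric of $F$ being fixed. Comparing $\alpha=\omega$ with $\alpha=\Theta$, we get $|u|_\omega^2\,\omega^n/n!=|u|^2dv_X$. Also $|\beta\wedge u|_\omega=|\beta|_\omega|u|_\omega$ for every $(0,1)$-form $\beta$. Theorem \ref{L2} with $g=\db f$ therefore gives $u$ with $\db u=\db f$ and $\|u\|^2\leqslant\int_X|\db f|^2_\omega\,dv_X$. Take $s=f-u$.
\end{proof}

If $V$ is a Hilbert space of holomorphic sections of a Hermitian line bundle, its Bergman kernel on the diagonal is the function
\[
P_V(x):=\sup\big\{|s(x)|^2:\ s\in V,\ \|s\|\leqslant1\big\}.
\]
We write $P_N$ when $V=H^0_{(2)}(X,L^N)$.

\begin{proposition}\label{bergman}
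For every compact $K\subset X$ there are $A\geqslant1$ and $N(K)$ such that
\[
A^{-2}N^n\leqslant P_N\leqslant A^2N^n\quad\text{on $K$, for all }N\geqslant N(K).
\]
\end{proposition}

\begin{proof}
It is enough to prove this near a given point. Choose coordinates $z$ centred there and a holomorphic frame $e_L$ of $L$, and write $|e_L|^2=e^{-\psi}$. The Levi form of $\psi$ is positive definite. After a linear change of coordinates, and after multiplying $e_L$ by the exponential of a holomorphic polynomial of degree at most two, we have $\psi(z)=|z|^2+{\rm O}(|z|^3)$.

Let $B_\rho=\{|z|<\rho\}$. Fix $r>0$ such that $\overline B_{3r}$ lies in the chart and the eigenvalues of the real Hessian of $\psi$ lie in $[1,4]$ on $B_{3r}$. Let $a\in B_r$ and $N\geqslant\max(r^{-2},1+C/\varepsilon)$. The constants implicit in $\lesssim$ will depend neither on $a$ nor on $N$.

The first order Taylor polynomial of $\psi$ at $a$ is the real part of a complex affine function $\ell_a$. The frame $e_a:=e^{\ell_a/2}e_L$ has $|e_a|^2=e^{\operatorname{Re}\ell_a-\psi}$, so Taylor's formula gives
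\begin{equation}\label{frame}
e^{-2|z-a|^2}\leqslant|e_a(z)|^2\leqslant e^{-|z-a|^2/2},\qquad z\in B_{3r}.
\end{equation}

\emph{Upper bound.} Let $u$ be an $L^2$ section of $L^N$ which is holomorphic on $B_{2r}$, and write $u=w\,e_a^{\otimes N}$ there. The ball $\{|z-a|<N^{-1/2}\}$ lies in $B_{2r}$, and $|e_a^{\otimes N}|^2\geqslant e^{-2}$ on it by \eqref{frame}. Since $dv_X$ is comparable to Lebesgue measure on $B_{3r}$, the mean value inequality yields
\begin{equation}\label{mean}
|u(a)|^2=|w(a)|^2\lesssim N^n\int_{|z-a|<N^{-1/2}}|w|^2\,dv_X\lesssim N^n\|u\|^2 .
\end{equation}
In particular $P_N(a)\lesssim N^n$.

\emph{Lower bound.} Fix $\chi\in\cC_0^\infty(B_{3r})$ equal to $1$ on $B_{2r}$, and put $f=\chi\,e_a^{\otimes N}$. We have $|z-a|\geqslant r$ on the support of $\db\chi$. Hence, by \eqref{frame},
\[
|f(a)|=1,\qquad
\|f\|^2\lesssim\int_{\C^n}e^{-N|z|^2/2}\lesssim N^{-n},\qquad
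\int_X|\db f|_\omega^2\,dv_X\lesssim e^{-Nr^2/2}.
\]
Corollary \ref{approx} gives $s\in H^0_{(2)}(X,L^N)$ with $\|f-s\|^2\lesssim e^{-Nr^2/2}$, and so $\|s\|^2\lesssim N^{-n}$. As $f-s$ is holomorphic on $B_{2r}$, \eqref{mean} shows that $|f(a)-s(a)|^2\lesssim N^ne^{-Nr^2/2}$. Thus $|s(a)|\geqslant1/2$ once $N$ exceeds a bound independent of $a$, and then
\[
P_N(a)\geqslant|s(a)|^2/\|s\|^2\gtrsim N^n. \qedhere
\]
\end{proof}

\section{Speed of convergence on compact sets and equidistribution}\label{sec:speed}

Fix a non-empty open set $U\Subset X$. For a $(1,1)$-current $S$ put
\[
\|S\|_{U,-2}:=\sup\big\{|(S,\varphi)|:\ \varphi\in\Omega_0^{n-1,n-1}(U),\ \|\varphi\|_{\cC^2}\leqslant1\big\}.
\]
Let $\nu$ be the restriction of $dv_X$ to $U$, normalized to have mass one. Since $\overline U$ is compact, there is $b=b(U)>0$ such that, as measures,
\begin{equation}\label{b}
\tfrac1\pi\,|\partial\db\varphi|\leqslant b\,\|\varphi\|_{\cC^2}\,\nu,\qquad\varphi\in\Omega_0^{n-1,n-1}(U).
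\end{equation}
The next estimate requires neither completeness nor positivity.

\begin{theorem}\label{moment}
Let $F$ be a Hermitian holomorphic line bundle on $X$, and let $V$ be a finite dimensional space of holomorphic sections of $F$ with a Hermitian product. Suppose that $A^{-1}t\leqslant\sqrt{P_V}\leqslant At$ on $U$, for some $t>0$ and $A\geqslant1$. Then the function
\[
D(s):=\Big\|[\Div(s)]-\frac{\imat}{2\pi}R^F\Big\|_{U,-2}
\qquad\text{satisfies}\qquad
\int_{\Proj V}e^{D/b}\,d\sigma_\FS\leqslant3A .
\]
\end{theorem}

\begin{proof}
Let $s\in V\setminus\{0\}$. The Poincar\'e--Lelong formula \cite[Th.\,2.3.3]{MM07}, applied to $s/t$, reads
\[
\Big([\Div(s)]-\frac{\imat}{2\pi}R^F,\varphi\Big)=\frac{\imat}{\pi}\int_X\log\frac{|s|}{t}\;\partial\db\varphi .
\]
The right-hand side is a Borel function of $s$. So is $D$, because the supremum defining it can be taken over a countable $\cC^2$-dense set of forms. By \eqref{b} we have $D(s)\leqslant b\int_U\big|\log(|s|/t)\big|\,d\nu$. Jensen's inequality and the bound $e^{|\log y|}\leqslant y+1/y$ now give
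\begin{equation}\label{key}
e^{D(s)/b}\leqslant\int_U\Big(\frac{|s|}{t}+\frac{t}{|s|}\Big)\,d\nu .
\end{equation}

Let $\E$ denote integration with respect to the Gaussian probability measure on $V$ with density proportional to $e^{-\|s\|^2}$. This measure is unitarily invariant, so its image in $\Proj V$ is $\sigma_\FS$. Given $x\in U$, choose an orthonormal basis $S_1,\dots,S_d$ of $V$ such that $S_2,\dots,S_d$ vanish at $x$. Then $|S_1(x)|^2=P_V(x)$, and $s=\sum\xi_jS_j$ satisfies $|s(x)|=|\xi_1|\sqrt{P_V(x)}$. The coordinate $\xi_1$ has density $\pi^{-1}e^{-|\xi|^2}$ on $\C$, whence
\[
\E\Big(\frac{|s(x)|}{t}+\frac{t}{|s(x)|}\Big)
\leqslant A\int_0^\infty\Big(\rho+\frac1\rho\Big)\,2\rho\,e^{-\rho^2}d\rho
=\frac{3\sqrt\pi}{2}\,A\leqslant3A .
\]
It remains to apply $\E$ to \eqref{key} and to exchange the two integrals by Tonelli's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{speed}]
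Take $A$ and $N(U):=N(\overline U)$ from Proposition \ref{bergman}, and let $c=\max(3A,b)$. For $N\geqslant N(U)$, Theorem \ref{moment} applies with $F=L^N$, $V=H^0_{(2)}(X,L^N)$ and $t=N^{n/2}$. Set
\[
E_N(\lambda):=\big\{s\in\Proj H^0_{(2)}(X,L^N):\ \big\|[\Div(s)]-N\omega\big\|_{U,-2}>\lambda\big\}.
\]
Then (b) holds by definition. For $\lambda\geqslant0$, Markov's inequality gives
\[
\sigma_\FS(E_N(\lambda))\leqslant3A\,e^{-\lambda/b}\leqslant c\,e^{-\lambda/c},
\]
and for $\lambda<0$ the bound (a) is trivial. If $\liminf\lambda_N/\log N>c$, then $\sum_Ne^{-\lambda_N/c}$ converges, so the last assertion follows from the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $X$ as an increasing union of open sets $U_j\Subset X$, and apply Theorem \ref{speed} to $U_j$ with $\lambda_N=2c(U_j)\log N$. Outside a countable union of $\mu$-null sets we obtain
\[
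\Big\|\frac1N[\Div(s_N)]-\omega\Big\|_{U_j,-2}={\rm O}\Big(\frac{\log N}{N}\Big)\qquad\text{for every }j .
\]
Each test form is supported in some $U_j$, and the theorem follows.
\end{proof}

\begin{remark}
The variants in \cite[Rem.\,3.6]{DMS} are obtained in the same way. For sections of $L^N\otimes K_X$, take $F=L^N$ in the proof of Corollary \ref{approx}; the second inequality in \eqref{hyp} is then not needed. In the proof of Proposition \ref{bergman}, replace $e_a^{\otimes N}$ by $e_a^{\otimes N}\otimes dz_1\wedge\dots\wedge dz_n$, which changes the norms by bounded factors. The Chern form of $L^N\otimes K_X$ differs from $N\omega$ by a fixed smooth form, and this is absorbed by enlarging $c$. Thus both theorems hold for the spaces $H^0_{(2)}(X,L^N\otimes K_X)$, provided that they are finite dimensional, $\Theta$ is complete and $\imat R^L>\varepsilon\Theta$. The choice $L=K_X$ covers pluricanonical sections.
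\end{remark}

\begin{thebibliography}{99}

\bibitem{BCLM26} T.~Bayraktar, D.~Coman, B.~Liu and G.~Marinescu, \emph{Asymptotic expansion of induced Grassmannian Chern forms and distribution of random degeneracy sets}, preprint (2026), arXiv:2607.11489.

\bibitem{BCM20} T.~Bayraktar, D.~Coman and G.~Marinescu, \emph{Universality results for zeros of random holomorphic sections}, Trans. Amer. Math. Soc. \textbf{373} (2020), 3765--3791.

\bibitem{Be03} B.~Berndtsson, \emph{Bergman kernels related to Hermitian line bundles over compact complex manifolds}, Contemp. Math. \textbf{332} (2003), 1--17.

\bibitem{CMM17} D.~Coman, X.~Ma and G.~Marinescu, \emph{Equidistribution for sequences of line bundles on normal K\"ahler spaces}, Geom. Topol. \textbf{21} (2017), 923--962.

\bibitem{De82} J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\db$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

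\bibitem{DMM16} T.-C.~Dinh, X.~Ma and G.~Marinescu, \emph{Equidistribution and convergence speed for zeros of holomorphic sections of singular Hermitian line bundles}, J. Funct. Anal. \textbf{271} (2016), 3082--3110.

\bibitem{DMS} T.-C.~Dinh, G.~Marinescu and V.~Schmidt, \emph{Equidistribution of zeros of holomorphic sections in the non-compact setting}, J. Stat. Phys. \textbf{148} (2012), 113--136; arXiv:1106.5244.

\bibitem{DS06} T.-C.~Dinh and N.~Sibony, \emph{Distribution des valeurs de transformations m\'eromorphes et applications}, Comment. Math. Helv. \textbf{81} (2006), 221--258.

\bibitem{DLM25} A.~Drewitz, B.~Liu and G.~Marinescu, \emph{Gaussian holomorphic sections on noncompact complex manifolds}, J. Inst. Math. Jussieu (2025); arXiv:2302.08426.

\bibitem{MM07} X.~Ma and G.~Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Progress in Mathematics, vol.~254, Birkh\"auser, Basel, 2007.

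\bibitem{SZ99} B.~Shiffman and S.~Zelditch, \emph{Distribution of zeros of random and quantum chaotic sections of positive line bundles}, Comm. Math. Phys. \textbf{200} (1999), 661--683.

\bibitem{So00} M.~Sodin, \emph{Zeros of Gaussian analytic functions}, Math. Res. Lett. \textbf{7} (2000), 371--381.

\bibitem{Ti90} G.~Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. \textbf{32} (1990), 99--130.

\end{thebibliography}

\end{document}
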